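\documentclass[oneside]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The Horn Problem for Operators with Weyl Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the possible leading constants in the Weyl laws of compact
selfadjoint operators $B^{(0)},\dots,B^{(m)}$ whose sum is zero. They are
exactly the constants which occur for commuting operators, and they form an
explicit finite-dimensional cone. At the critical exponent, which includes
eigenvalues of order $1/n$, there is one more invariant. It measures the
failure of the trace identity, and it is subject to sharp entropy
inequalities. Inside the cone there is no further asymptotic obstruction:
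arbitrary sequences with the given invariants become the eigenvalues of
operators with sum zero after finitely many terms are changed.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a compact selfadjoint operator on a complex Hilbert space. We
write $\Lambda_0(A)$ for the two-sided sequence
\[
\lambda_1\ge\lambda_2\ge\cdots\ge0\ge\cdots\ge\lambda_{-2}\ge\lambda_{-1}
\]
of its positive and negative eigenvalues, counted with multiplicity and
completed by zeros when necessary. As in \cite{BLT}, the collection of all
such sequences with limit zero is denoted $c_{\downarrow0\uparrow}$.

Horn's problem asks which sequences occur for operators with $A+B+C=0$.
For matrices, the answer conjectured by Horn \cite{Horn} was established
through the work of Klyachko \cite{Kl} and of Knutson and Tao \cite{KT}; see
the survey \cite{Ful}. Friedland \cite{Fr} and Fulton \cite{Ful2} treated
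positive compact operators. Bercovici, Li and Timotin \cite{BLT} then solved
the problem for all compact selfadjoint operators, by means of an infinite
and recursively generated list of inequalities.

The compact operators met in analysis usually come with a Weyl law,
\[
\#\{n\ge1:|\lambda_{\pm n}|>t\}\sim a^{\pm}t^{-p},\qquad t\downarrow0,
\]
and often with little other information about their eigenvalues. One would
therefore like to know what the infinite list says about the constants
$a^\pm$, and whether it says anything else about the small eigenvalues. We
answer both questions. The following statement is a particular case of
Theorems \ref{thm:constants} and \ref{thm:tails} and Proposition
\ref{prop:explicit}.

\begin{thm}\label{thm:intro}
Fix $p>0$, $p\ne1$, and six numbers $a_k^{\pm}\ge0$, $k=0,1,2$. The
following conditions are equivalent:
\begin{enumerate}
\item The $a_k^\pm$ are the Weyl constants of compact selfadjoint operators
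$B^{(k)}$ such that $B^{(0)}+B^{(1)}+B^{(2)}=0$.
\item Such operators exist and can be chosen to commute.
\item There are nonnegative numbers $v_k^\pm$ and $u_{ki}^{\pm}$, $i\ne k$,
such that, whenever $\{i,j,k\}=\{0,1,2\}$,
\[
a_k^{\pm}=v_k^{\pm}+u_{ik}^{\mp}+u_{jk}^{\mp},
\]
and $v_k^\pm$ lies between $u_{ki}^\pm+u_{kj}^\pm$ and
$\bigl((u_{ki}^\pm)^{1/p}+(u_{kj}^\pm)^{1/p}\bigr)^p$.
\end{enumerate}
If $(a_k^\pm)$ is an interior point of this cone, then every triple of
sequences in $c_{\downarrow0\uparrow}$ with these Weyl constants agrees,
except for finitely many terms, with the eigenvalue sequences of three
operators whose sum is zero.
\end{thm}

The last assertion assumes nothing about the remainder in the Weyl law. The
operators it provides cannot in general commute, since the prescribed
eigenvalues may be rationally independent. We will allow any number of
summands, any regularly varying function in place of $t^{-p}$, and sign
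conditions such as positivity. We will also treat $p=1$, where the constants
satisfy a linear relation and a new invariant appears. For positive operators
with eigenvalues of order $1/n$ this invariant is the defect in the trace
identity, and it ranges from zero to an entropy. The harmonic sequences in
the last section of \cite{BLT} turn out to sit at the two ends of this range.

Some necessary conditions on Weyl constants are classical. They come from the
inequalities of Weyl and Ky Fan (see \cite[Chapter 11]{BS}) and, when $p=1$,
from the additivity of Dixmier traces. The boundedness of the trace defect
belongs to the theory of commutator ideals \cite{DFWW,Kal}. The work closest
to the equivalence of (1) and (2) is that of Hein\"avaara \cite{He}. His
tracial joint spectral measure reduces inequalities between Schatten norms of
linear combinations of two matrices to the commuting case. Our necessary
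conditions come from scaling limits of his measure, and the idea of that
reduction is his. The converse for arbitrary sequences uses the interpolation
theorem of \cite{BLT}, together with an estimate on the Horn cone which is
uniform in the dimension (Proposition \ref{prop:cluster}).

Our results are narrower than the theorem of \cite{BLT}, and they do not
supersede it. They require regular variation, and an example in Section 6
shows that they fail without it. They do not control the finitely many
exceptional eigenvalues. Nor do they control the dimensions of the kernels;
for the Schur--Horn problem that question was settled recently by Bownik and
Jasper \cite{BJ}.

The paper is organized as follows. Section 2 contains the finite-dimensional
estimate. In Section 3 we extend Hein\"avaara's measure to several compact
summands. The possible Weyl constants are found in Section 4, and sequences
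with prescribed tails are realized in Section 5. Section 6 gives the explicit
inequalities, the case of positive operators, and examples.

\section{Horn Inequalities for Clustered Eigenvalues}

An integer $m\ge2$ is fixed throughout. Denote by $Z_n$ the space of real
arrays $y=(y_{k,i})$, $0\le k\le m$, $1\le i\le n$, whose entries add up to
zero. Let $H_n\subset Z_n$ consist of those arrays for which there are
Hermitian $n\times n$ matrices $B^{(0)},\dots,B^{(m)}$ with sum zero such
that $B^{(k)}$ has eigenvalues $y_{k,1}\ge\cdots\ge y_{k,n}$. For
$J\subset\{1,\dots,n\}$ we set
\[
\iota(J)=\#\{(i',i):i'<i,\ i'\notin J,\ i\in J\}.
\]
We need the solution of Horn's conjecture only in the following form; see
\cite{Ful} and \cite[Section 2]{BLT}.

\begin{thm}\label{thm:horn}
For each $n$ there is a collection of tuples $(J_0,\dots,J_m)$ of subsets of
$\{1,\dots,n\}$ with the following properties. The sets in each tuple have a
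common cardinality $r$, $0<r<n$, and
\begin{equation}\label{eq:dim}
\sum_{k=0}^m\iota(J_k)=r(n-r).
\end{equation}
An array $y\in Z_n$ with decreasing rows belongs to $H_n$ if and only if
\begin{equation}\label{eq:horn}
\sum_{k=0}^m\sum_{i\in J_k}y_{k,i}\ge0
\end{equation}
for every tuple in the collection.
\end{thm}

In particular $H_n$ is a convex cone. Its interior in $Z_n$ is denoted
$H_n^\circ$. Arrays in $H_n^\circ$ have strictly decreasing rows. The next
fact is well known.

\begin{lem}\label{lem:dense}
The set $H_n^\circ$ is dense in $H_n$.
\end{lem}

\begin{proof}
By convexity it suffices to show that $H_n^\circ\ne\varnothing$. Since
$m\ge2$, a generic tuple $(B^{(k)})$ with sum zero is irreducible and has
simple eigenvalues. Consider the differential of the eigenvalue map at such a
tuple. A linear functional which annihilates its range is given by Hermitian
matrices $F_k$, commuting with $B^{(k)}$, such that $\sum_k\tr(F_kX_k)=0$
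whenever $\sum_kX_k=0$. Thus the $F_k$ are all equal, and they are scalar by
irreducibility. The differential therefore maps onto $Z_n$.
\end{proof}

If every entry of $g\in H_d$ is repeated $M$ times, we obtain a point of
$H_{dM}$. The resulting clusters of equal eigenvalues can be spread out by an
amount which does not depend on $M$. The proof uses a dimension count of a
kind familiar from the theory of general representations of quivers
\cite{Sch}.

\begin{prop}\label{prop:cluster}
Let $d\ge4$ and $g\in H_d^\circ$. There exists $\delta>0$ with the following
property. For every $M\ge1$, let $y_{k,j,i}$, $1\le j\le d$, $1\le i\le M$,
be real numbers with total sum zero such that
$|y_{k,j,i}-g_{k,j}|\le\delta$. Then there are Hermitian $dM\times dM$
matrices $B^{(k)}$ with sum zero such that $B^{(k)}$ has eigenvalues
$(y_{k,j,i})_{j,i}$.
\end{prop}

\begin{proof}
Choose $\delta_0>0$ such that $g+e\in H_d$ for all $e\in Z_d$ with
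$\|e\|_\infty\le\delta_0$. Take $\delta\le\delta_0/(20d(m+1))$, and smaller
than half of every difference $g_{k,j}-g_{k,j+1}$. Set $n=dM$. When the
numbers $y_{k,j,i}$ are listed in decreasing order for fixed $k$, the $j$th
cluster occupies the places in $C_j=\{(j-1)M+1,\dots,jM\}$.

Fix one of the tuples in Theorem \ref{thm:horn}, and set
\[
n_{k,j}=|J_k\cap C_j|,\qquad v_{k,j}=n_{k,j}-r/d,\qquad\rho=\|v\|_\infty.
\]
We claim that
\begin{equation}\label{eq:rho}
\rho>\frac{\min\{r,n-r\}}{20d}.
\end{equation}
Otherwise $n_{k,j}\ge\frac{19}{20}\frac rd$ and
$M-n_{k,j}\ge\frac{19}{20}\frac{n-r}d$ for all $k$ and $j$, so that
\[
\iota(J_k)\ge\sum_{j'<j}(M-n_{k,j'})n_{k,j}
\ge\frac{d-1}{2d}\Bigl(\frac{19}{20}\Bigr)^2r(n-r)>\frac{r(n-r)}3.
\]
The last inequality holds because $d\ge4$. As $m+1\ge3$, this contradicts
(\ref{eq:dim}).

The array $e=-\delta_0v/\rho$ belongs to $Z_d$, and hence $g+e\in H_d$.
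Inequality (\ref{eq:horn}) for the $M$-fold repetition of $g+e$ gives
\[
\sum_{k,j}n_{k,j}g_{k,j}\ge-\sum_{k,j}n_{k,j}e_{k,j}
=\frac{\delta_0}{\rho}\sum_{k,j}v_{k,j}^2\ge\delta_0\rho.
\]
Replacing the repetition of $g$ by $y$ changes the left-hand side of
(\ref{eq:horn}) by at most $(m+1)r\delta$. Both arrays have total sum zero,
so we may pass to the complements of the $J_k$, and the change is also at
most $(m+1)(n-r)\delta$. By (\ref{eq:rho}) it is at most $\delta_0\rho$. Thus
$y$ satisfies (\ref{eq:horn}).
\end{proof}

\section{A Commutative Model}

Given a function $f$ on $\mathbb R$ which vanishes near zero, set
\[
(\mathcal Hf)(\lambda)=\int_0^1f(s\lambda)\frac{1-s}{s}\,ds.
\]
The following statement is contained in the main theorem of \cite{He}.

\begin{thm}\label{thm:hein}
For any Hermitian $n\times n$ matrices $A$ and $B$ there is a positive
measure $\mu$ on $\mathbb R^2$ such that
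\[
\tr(\mathcal Hf)(\xi A+\eta B)=\int f(\xi u+\eta v)\,d\mu(u,v)
\]
for all $\xi,\eta\in\mathbb R$ and all continuous $f$ vanishing near zero.
\end{thm}

We denote by $\Pi$ the hyperplane $x_0+\cdots+x_m=0$ in $\mathbb R^{m+1}$,
and we write $|x|=\max_k|x_k|$.

\begin{prop}\label{prop:measure}
Let $B^{(0)},\dots,B^{(m)}$ be compact selfadjoint operators with sum zero.
There is a positive measure $\mu$ on $\Pi\setminus\{0\}$ such that
\begin{equation}\label{eq:marginal}
\int f(x_k)\,d\mu(x)=\tr(\mathcal Hf)(B^{(k)}),\qquad k=0,\dots,m,
\end{equation}
for every locally bounded Borel function $f$ vanishing near zero.
\end{prop}

\begin{proof}
It suffices to consider continuous $f$, since these determine the marginals
of $\mu$ away from zero. Note that (\ref{eq:marginal}) forces $\mu$ to have
bounded support, and to be finite outside each neighborhood of the origin.

For matrices we use induction on $m$. The case $m=2$ is Theorem
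\ref{thm:hein}. For larger $m$, let $\mu'$ be a measure for the tuple
$(B^{(0)},\dots,B^{(m-2)},B^{(m-1)}+B^{(m)})$, and call its last coordinate
$s$. Let $\mu''$ be the measure of Theorem \ref{thm:hein} for $B^{(m-1)}$ and
$B^{(m)}$. The image of $\mu'$ under $s$ and the image of $\mu''$ under $u+v$
restrict to the same $\sigma$-finite measure $\omega$ on
$\mathbb R\setminus\{0\}$. Disintegrate $\mu'|_{s\ne0}$ and
$\mu''|_{u+v\ne0}$ over $\omega$, and integrate the products of the
conditional probabilities against $\omega$. This gives a measure in the
variables $(x_0,\dots,x_{m-2},u,v)\in\Pi$. Add to it $\mu'|_{s=0}$, with
$u=v=0$, and $\mu''|_{u+v=0}$, with $x_0=\cdots=x_{m-2}=0$. The sum has the
required marginals away from zero.

In general, choose projections $P_j$ of finite rank such that
$P_jB^{(k)}P_j\to B^{(k)}$ in norm for all $k$, and let $\mu_j$ be measures
for these compressions. The eigenvalues converge uniformly, and hence so do
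the right-hand sides of (\ref{eq:marginal}). The $\mu_j$ thus have a common
bounded support, and they are uniformly bounded outside each neighborhood of
the origin. Any vague limit point of $(\mu_j)$ on $\Pi\setminus\{0\}$
satisfies (\ref{eq:marginal}).
\end{proof}

\section{Weyl Constants of Compact Selfadjoint Operators}

Fix $p>0$ and a continuous decreasing function $N:(0,\infty)\to(0,\infty)$
such that
\[
\lim_{t\downarrow0}N(ut)/N(t)=u^{-p},\qquad u>0.
\]
Thus $N$ is regularly varying; we use \cite[Section 1.5]{BGT} for the basic
facts about such functions. All asymptotic statements refer to
$t\downarrow0$.

Let $\beta=(\beta^{(0)},\dots,\beta^{(m)})$ be a tuple of sequences in
$c_{\downarrow0\uparrow}$, and set
\[
n_k^\pm(t)=\#\{i\ge1:|\beta^{(k)}_{\pm i}|>t\}.
\]
We say that $\beta$ has \emph{Weyl constants} $a=(a_k^\pm)$ if
$n_k^\pm(t)/N(t)\to a_k^\pm<\infty$. With
$\varphi_t(\lambda)=\sgn(\lambda)(|\lambda|-t)_+$, the truncated total trace
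of $\beta$ is
\begin{equation}\label{eq:T}
T_\beta(t)=\sum_{k=0}^m\sum_{i\ne0}\varphi_t(\beta_i^{(k)})
=\int_t^\infty\sum_{k=0}^m\bigl(n_k^+(u)-n_k^-(u)\bigr)\,du.
\end{equation}
When $p=1$, the limit
\[
\tau=\lim_{t\downarrow0}\frac{T_\beta(t)}{tN(t)},
\]
if it exists, is called the \emph{defect} of $\beta$. The \emph{Weyl data} of
$\beta$ are $w=a$ if $p\ne1$, and $w=(a,\tau)$ if $p=1$. We apply the same
terms to operators, by way of their eigenvalues.

For a tuple $G=(G^{(0)},\dots,G^{(m)})$ of Hermitian matrices with sum zero,
let $w(G)$ be the vector with components
\[
a_k^\pm=\tr\,(G^{(k)}_\pm)^p
\qquad\text{and, if $p=1$,}\qquad
\tau=\sum_{k=0}^m\tr\bigl(G^{(k)}\log|G^{(k)}|\bigr).
\]
Here $G^{(k)}_\pm\ge0$ are the positive and negative parts, and $0\log0=0$.
The map $w$ is continuous, and $w(rG)=r^pw(G)$ for $r>0$. Points of $\Pi$ are
tuples of $1\times1$ matrices, and we define
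\[
K=\{w(x^1)+\cdots+w(x^S):S\ge1,\ x^1,\dots,x^S\in\Pi\}.
\]
This is a closed convex cone. Indeed, it is generated by the compact set
$\{w(x):|x|=1\}$, on which the linear functional $\sum_k(a_k^++a_k^-)$ is at
least $1$.

Let $\lambda_1,\dots,\lambda_n$ be real numbers with sum zero. Since
$|\lambda-\varphi_u(\lambda)|\le u$, and
$\int_\varepsilon^\infty\varphi_u(\lambda)\,du/u
=\lambda\log(|\lambda|/\varepsilon)-\lambda+O(\varepsilon)$, we have
\begin{equation}\label{eq:entropy}
\Bigl|\sum_i\varphi_u(\lambda_i)\Bigr|\le nu,\qquad
\int_0^\infty\sum_i\varphi_u(\lambda_i)\,\frac{du}u
=\sum_i\lambda_i\log|\lambda_i|.
\end{equation}

\begin{lem}\label{lem:model}
Let $G$ be a tuple of Hermitian matrices with sum zero, and let $c>0$. Let
$r_1\ge r_2\ge\cdots>0$ satisfy $\#\{j:r_j>t\}\sim cN(t)$. Then
$\bigoplus_jr_jG$ has Weyl data $c\,w(G)$.
\end{lem}

Such sequences exist: one can solve $cN(r_j)=j$ for large $j$.

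\begin{proof}
A nonzero eigenvalue $\lambda$ of $G^{(k)}$ contributes
$\#\{j:r_j>t/|\lambda|\}\sim c|\lambda|^pN(t)$ to the appropriate counting
function. Now let $p=1$, and set $\psi(r)=\sum_\lambda\varphi_1(r\lambda)$,
where $\lambda$ runs over the eigenvalues of all the $G^{(k)}$. This function
is continuous, vanishes near zero, and is constant for large $r$. Therefore
\[
\frac{T(t)}{tN(t)}=\frac1{N(t)}\sum_j\psi(r_j/t)\longrightarrow
c\int_0^\infty\psi(r)\frac{dr}{r^2}.
\]
Substituting $r=1/u$ and using (\ref{eq:entropy}), we find that the limit is
$c\sum_\lambda\lambda\log|\lambda|$.
\end{proof}

\begin{thm}\label{thm:constants}
The following conditions on a vector $w$ are equivalent:
\begin{enumerate}
\item There are compact selfadjoint operators $B^{(0)},\dots,B^{(m)}$ with
sum zero and Weyl data $w$.
\item There are commuting operators with these properties.
\item $w\in K$.
\end{enumerate}
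Assume in addition that $p=1$, and that operators with sum zero have Weyl
constants $a$. Then $T(t)/(tN(t))$ is bounded as $t\downarrow0$, and
$(a,\tau)\in K$ for each of its limit points $\tau$.
\end{thm}

\begin{proof}
Weyl data add under direct sums, so Lemma \ref{lem:model} shows that (3)
implies (2). Clearly (2) implies (1). Consider then operators with sum zero
and Weyl constants $a$, and let $\mu$ be the measure of Proposition
\ref{prop:measure}. The counting functions vanish for large arguments, so
Potter's bounds give
\begin{equation}\label{eq:potter}
n_k^\pm(t/s)\le Cs^{p/2}N(t),\qquad0<s\le1,
\end{equation}
for all small $t$. By (\ref{eq:marginal}) and dominated convergence,
\begin{equation}\label{eq:tails}
\frac{\mu\{\pm x_k>t\}}{N(t)}
=\int_0^1\frac{n_k^\pm(t/s)}{N(t)}\,\frac{1-s}s\,ds
\longrightarrow\frac{a_k^\pm}{p(p+1)}.
\end{equation}

Set $\mu_t(E)=\mu(tE)/N(t)$. By (\ref{eq:tails}) we have
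$\limsup\mu_t\{|x|>u\}\le Cu^{-p}$ for all $u>0$. Every sequence
$t_j\downarrow0$ therefore has a subsequence along which $\mu_{t_j}$ tends to
a measure $\nu$ on $\Pi\setminus\{0\}$, in the sense that integrals of
bounded continuous functions vanishing near the origin converge. Moreover,
\[
\nu\{\pm x_k>u\}=\frac{a_k^\pm u^{-p}}{p(p+1)},\qquad
\nu\{|x|>u\}\le Cu^{-p}.
\]
For $L>1$ let $E_L=\{x\in\Pi:1<|x|\le L\}$. The integral of $(x_k)_\pm^p$
over $\{1<\pm x_k\le L\}$ equals $a_k^\pm(\log L)/(p+1)$. It differs from the
integral over $E_L$ by at most $\nu\{|x|>1\}+L^p\nu\{|x|>L\}\le2C$. Hence
\begin{equation}\label{eq:a-limit}
a_k^\pm=\lim_{L\to\infty}\frac{p+1}{\log L}\int_{E_L}(x_k)_\pm^p\,d\nu.
\end{equation}
Since $K$ is a closed convex cone, this proves (3) when $p\ne1$.

Now let $p=1$. Equation (\ref{eq:a-limit}) shows that
$\sum_k(a_k^+-a_k^-)=0$. By (\ref{eq:T}), for each fixed $u>0$,
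\begin{equation}\label{eq:slow}
T(ut)-T(t)=o(tN(t)).
\end{equation}
By (\ref{eq:potter}) we also have $|T(t/s)-T(t)|\le Cs^{-1/2}tN(t)$ for
$0<s\le1$. Set $\psi_u(x)=\sum_k\varphi_u(x_k)$. On $\Pi$ this function is
continuous and bounded by $(m+1)u$, and it vanishes for $|x|\le u$. Since
$\varphi_t(s\lambda)=s\varphi_{t/s}(\lambda)$, equation (\ref{eq:marginal})
yields
\begin{equation}\label{eq:psi}
\int\psi_t\,d\mu=\int_0^1(1-s)T(t/s)\,ds=\tfrac12T(t)+o(tN(t)).
\end{equation}
The left-hand side is $O(tN(t))$ by (\ref{eq:tails}), and this proves the
boundedness assertion.

Suppose that $T(t_j)/(t_jN(t_j))\to\tau$, and construct $\nu$ from a
subsequence of $(t_j)$. From $\psi_{ut}(tx)=t\psi_u(x)$, (\ref{eq:slow}) and
(\ref{eq:psi}) we obtain $\int\psi_u\,d\nu=\tau/2$ for every $u>0$. Thus
\[
\frac\tau2\log L=\int\Psi_L\,d\nu,\qquad\text{where}\quad
\Psi_L(x)=\int_1^L\psi_u(x)\frac{du}u.
\]
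The function $\Psi_L$ vanishes for $|x|\le1$, and $|\Psi_L|\le(m+1)L$. On
$E_L$ it differs from $\sum_kx_k\log|x_k|$ by at most $m+1$, according to
(\ref{eq:entropy}). As $\nu\{|x|>u\}\le C/u$, we conclude that
\[
\tau=\lim_{L\to\infty}\frac2{\log L}\int_{E_L}\sum_kx_k\log|x_k|\,d\nu.
\]
Together with (\ref{eq:a-limit}), this shows that $(a,\tau)$ is a limit of
positive multiples of the vectors $\int_{E_L}w(x)\,d\nu\in K$.
\end{proof}

\section{Sequences with Prescribed Tails}

Given $w\in K$, let $\Sigma$ be the set of pairs $(k,\pm)$ for which
$a_k^\pm>0$. Let $K_\Sigma$ be the face of $K$ on which the constants not
indexed by $\Sigma$ vanish. We say that $w$ is \emph{nondegenerate} if
$a_k^++a_k^->0$ for every $k$, and $w$ is in the relative interior of
$K_\Sigma$. Faces are allowed in this definition so that positive operators
are covered. We can now state our main result.

\begin{thm}\label{thm:tails}
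Let $\beta$ be a tuple of sequences in $c_{\downarrow0\uparrow}$ with
nondegenerate Weyl data $w\in K$. Assume that $\beta^{(k)}_{\pm i}=0$ for all
$i\ge1$ whenever $(k,\pm)\notin\Sigma$. Then there are compact selfadjoint
operators $B^{(0)},\dots,B^{(m)}$ with sum zero such that
\[
\Lambda_0(B^{(k)})_i=\beta_i^{(k)},\qquad k=0,\dots,m,
\]
for all but finitely many $i$, and $B^{(k)}_\pm=0$ for $(k,\pm)\notin\Sigma$.
\end{thm}

We begin by replacing the commuting model with one which can absorb errors.
Call a tuple $G$ of Hermitian $d\times d$ matrices with sum zero
\emph{flexible} if
\begin{itemize}
\item $d\ge4$ and the eigenvalues of $G$ form a point of $H_d^\circ$;
\item every $G^{(k)}$ is invertible;
\item $G^{(k)}_\pm\ne0$ precisely when $(k,\pm)\in\Sigma$.
\end{itemize}

\begin{lem}\label{lem:flexible}
If $w$ is nondegenerate, then $w=\sum_{s=1}^Sc_sw(G_s)$ with $c_s>0$ and
$G_s$ flexible.
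\end{lem}

\begin{proof}
Call $x\in\Pi$ \emph{allowed} if $(k,\sgn x_k)\in\Sigma$ whenever $x_k\ne0$.
The allowed points form a convex cone, and their images $w(x)$ generate
$K_\Sigma$. Write $w=\sum_iw(x^i)$. The points $x^i$ are allowed, and together
they exhibit every sign in $\Sigma$. A generic positive combination $z$ of
them is allowed and has no zero coordinate.

Let $x$ be any allowed point. Consider the diagonal tuple with joint
eigenvalues $x+\varepsilon z$ and $\varepsilon(x^i+\varepsilon z)$, where the
latter are repeated so that the size is at least $4$. For small
$\varepsilon>0$ it consists of invertible matrices, and it exhibits exactly
the signs in $\Sigma$. By Lemma \ref{lem:dense}, its eigenvalues can be
approximated by those of flexible tuples. Letting $\varepsilon\to0$, we see
that $w(x)$ is a limit of vectors $w(G)$ with $G$ flexible.

All these vectors $w(G)$ belong to $K_\Sigma$, by Lemma \ref{lem:model} and
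Theorem \ref{thm:constants}. The convex cone they generate is therefore dense
in $K_\Sigma$, and hence it contains the relative interior of $K_\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
We will distribute the terms of $\beta$ into finite blocks to which
Proposition \ref{prop:cluster} applies. If $p<1$, the sequences are summable.
In that case we first enlarge the modulus of one leading term, of a sign
allowed by $\Sigma$, so as to make the sum of all terms of $\beta$ zero.

\emph{The model.} Write $w=\sum_sc_sw(G_s)$ as in Lemma \ref{lem:flexible}.
After relabeling we may assume that $(0,+)\in\Sigma$. After rescaling we may
assume that each $G_s^{(0)}$ has the eigenvalue $1$, which we call
\emph{marked}. Choose decreasing sequences $(r_{s,j})_j$ such that
$\#\{j:r_{s,j}>t\}\sim c_sN(t)$. The tuple
\[
X=\bigoplus_{s,j}r_{s,j}G_s
\]
has sum zero and Weyl data $w$. We call its summands \emph{copies}, and the
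numbers $r_{s,j}$ their \emph{scales}.

Label the eigenvalues of all the operators $X^{(k)}$, with multiplicity, by
\emph{places} $\pi$, so that each place belongs to one copy. Let $x_\pi$ be
the eigenvalue at $\pi$. For each $(k,\pm)\in\Sigma$, match the eigenvalues of
$X^{(k)}$ of that sign with the terms of $\beta^{(k)}$ of that sign, in order
of decreasing modulus. This assigns a term $y_\pi$ of $\beta$ to each place.
Both counting functions are asymptotic to $a_k^\pm N(t)$, and $p>0$, so that
\begin{equation}\label{eq:ratio}
y_\pi/x_\pi\to1\quad\text{as }x_\pi\to0.
\end{equation}
We also have
\begin{equation}\label{eq:TT}
T_\beta(t)-T_X(t)=o(tN(t)).
\end{equation}
For $p=1$ this is the equality of the defects. For $p>1$ the difference is
$\int_t^\infty o(N(u))\,du$. For $p<1$ it is $\int_0^to(N(u))\,du$, because
both total sums vanish. In these two cases (\ref{eq:TT}) follows from
Karamata's theorem.

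\emph{The blocks.} Choose $\delta$ so that Proposition \ref{prop:cluster}
applies to every $G_s$. Choose $q\in(0,1)$ such that
$(1-q^2)\|G_s^{(k)}\|<\delta/2$ for all $s$ and $k$, and set
$W_l=(q^{l+1},q^l]$ for $l\in\mathbb Z$. The block $(l,s)$ consists of those
copies $r_{s,j}G_s$ for which either
\[
r_{s,j}\in W_l\text{ and $j$ is even},\qquad\text{or}\qquad
r_{s,j}\in W_{l+1}\text{ and $j$ is odd}.
\]
Each copy belongs to exactly one block. For large $l$, the number of copies
in $(l,s)$ is comparable to $N(q^l)$. We order the blocks lexicographically,
and we denote by $R_b$ the sum of $y_\pi$ over all places in the blocks up to
and including $b$. We claim that
\begin{equation}\label{eq:R}
R_{(l,s)}=o(q^lN(q^l))\quad\text{as }l\to\infty.
\end{equation}

Set $t=q^l$. The $x_\pi$ add up to zero over each copy, so $R_{(l,s)}$ is the
sum of $y_\pi-x_\pi$ over the same places. Since the $G_s^{(k)}$ are
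invertible, there is a constant $C\ge2$ such that these places include all
those with $|x_\pi|>Ct$, and none with $|x_\pi|<t/C$. For small $t$,
(\ref{eq:ratio}) shows that $\varphi_t(y_\pi)-\varphi_t(x_\pi)$ equals
$y_\pi-x_\pi$ in the first case, and zero in the second. There are $O(N(t))$
other places, and at these $|y_\pi-x_\pi|=o(t)$ uniformly. Thus
$R_{(l,s)}=T_\beta(t)-T_X(t)+o(tN(t))$, and (\ref{eq:R}) follows from
(\ref{eq:TT}).

\emph{Balancing the traces.} Let $b=(l,s)$, with $l$ large, and let $b'$ be
the next block. Each of these blocks contains at least $cN(q^l)$ copies with
scale in the upper quarter of the interval $W_{l+1}$, and at least $cN(q^l)$
with scale in the lower quarter. Here $c>0$ does not depend on $b$.

Take an upper copy in $b$ and a lower copy in $b'$, and exchange the terms
$y_\pi$ assigned to their marked places. By (\ref{eq:ratio}), this decreases
$R_b$ by an amount between $c'q^l$ and $q^l$, with $c'>0$ independent of $b$.
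All the other partial sums are unchanged. A lower copy in $b$ and an upper
copy in $b'$ produce an increase of the same size. In view of (\ref{eq:R}),
we can use $o(N(q^l))$ exchanges to bring $R_b$ within $q^l$ of any target of
size $O(q^l)$. We take the target
\[
-\kappa q^{\,l+s/S},\qquad\text{where}\quad\kappa q(1-q^{1/S})>2.
\]

Perform these exchanges successively, for all $b$ starting with a
sufficiently late block $b_0$. At each step there are enough copies which
were not used at the preceding one. The targets for $b$ and $b'$ differ by
more than $2q^l$. Consequently, in every block $(l,s)$ after $b_0$, the sum
of the assigned terms is now positive and $O(q^l)$.

The exchanges only involve scales which belong to the range of both blocks.
The terms assigned to $(l,s)$, divided by $q^l$, therefore still lie within
$\delta/2+o(1)$ of the corresponding eigenvalues of $G_s$. Their mean is
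$o(1)$. If $b_0$ is late enough, we may subtract this mean, apply Proposition
\ref{prop:cluster}, and add the mean back as a scalar matrix. For each block
after $b_0$ we obtain Hermitian matrices with positive sum, whose eigenvalues
are precisely the assigned terms.

\emph{Conclusion.} Form the direct sum of these matrices and of the original
copies in the blocks up to $b_0$. We obtain compact selfadjoint operators
$B'^{(k)}$ such that $\sum_kB'^{(k)}\ge0$. For each $(k,\pm)$, their
eigenvalues come from those in $\beta$ by replacing finitely many terms with
the same number of terms of the same sign. Hence $\Lambda_0(B'^{(k)})$ and
$\beta^{(k)}$ differ at only finitely many indices. The same construction
with the targets $+\kappa q^{\,l+s/S}$ gives operators $B''^{(k)}$ with this
property and with $\sum_kB''^{(k)}\le0$.

Proposition 4.2 and Theorem 4.4 of \cite{BLT} state the following. If
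$\sum_kB'^{(k)}\ge0\ge\sum_kB''^{(k)}$, then there are compact selfadjoint
operators $B^{(k)}$ with sum zero such that each term of $\Lambda_0(B^{(k)})$
lies between the corresponding terms of $\Lambda_0(B'^{(k)})$ and
$\Lambda_0(B''^{(k)})$. These operators have all the required properties.
\end{proof}

\section{Explicit Inequalities, Positive Operators}

We will use the entropy function
\[
E(u_1,\dots,u_n)=\Bigl(\sum_iu_i\Bigr)\log\Bigl(\sum_iu_i\Bigr)
-\sum_iu_i\log u_i,\qquad u_i\ge0.
\]
It is concave, and homogeneous of degree one. The function
$(\sum_iu_i^{1/p})^p$ is also homogeneous of degree one; it is concave for
$p\ge1$ and convex for $p\le1$. The graph of any such function on
$[0,\infty)^n$ generates a simple convex cone, namely the region between that
graph and the graph of the linear function which agrees with it on the axes.

\begin{prop}\label{prop:explicit}
Let $m=2$. If $p\ne1$, the cone $K$ is described by condition $(3)$ of
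Theorem \ref{thm:intro}. If $p=1$, then $(a,\tau)\in K$ if and only if that
condition holds with numbers $u_{ki}^\pm$ which also satisfy
\[
-\sum_{k=0}^2E(u_{ki}^-,u_{kj}^-)\le\tau\le\sum_{k=0}^2E(u_{ki}^+,u_{kj}^+),
\]
where $\{i,j\}=\{0,1,2\}\setminus\{k\}$ in each term.
\end{prop}

\begin{proof}
The plane $\Pi$ is the union of six sectors. On the sector labeled $(k,\pm)$
we have $\mp x_i\ge0$, $\mp x_j\ge0$, and $x_k=\pm(|x_i|+|x_j|)$. Set
$u_{ki}^\pm=|x_i|^p$ and $u_{kj}^\pm=|x_j|^p$. The constants in $w(x)$ are
then
\[
a_i^\mp=u_{ki}^\pm,\qquad a_j^\mp=u_{kj}^\pm,\qquad
a_k^\pm=\bigl((u_{ki}^\pm)^{1/p}+(u_{kj}^\pm)^{1/p}\bigr)^p,
\]
the others being zero. When $p=1$ we also have
$\tau=\pm E(u_{ki}^\pm,u_{kj}^\pm)$. The remark above identifies the cone
generated by each sector, and $K$ is the sum of these six cones.
\end{proof}

This completes the proof of Theorem \ref{thm:intro}. Note that for $p\ne1$
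each of the six cones is three-dimensional, so that $K$ does have interior
points in $\mathbb R^6$. For positive operators our results read as follows.

\begin{cor}\label{cor:positive}
Let $\alpha,\beta^{(1)},\dots,\beta^{(m)}$ be decreasing sequences such that
$\alpha_n\sim an^{-1/p}$ and $\beta^{(k)}_n\sim b_kn^{-1/p}$, with $a,b_k>0$.
Call them \emph{realizable} if they are the nonzero eigenvalues of positive
compact operators satisfying $A=B^{(1)}+\cdots+B^{(m)}$.
\begin{enumerate}
\item Let $p\ne1$. If the sequences are realizable, then $a$ lies between
$\sum_kb_k$ and $(\sum_kb_k^p)^{1/p}$. If $a$ lies strictly between these
numbers, the sequences become realizable after finitely many terms are
changed.
\item Let $p=1$, and set
$D_n=\sum_{i\le n}\bigl(\sum_k\beta_i^{(k)}-\alpha_i\bigr)$. If the sequences
are realizable, then $a=\sum_kb_k$ and
\[
0\le\liminf D_n\le\limsup D_n\le E(b_1,\dots,b_m).
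\]
Every number in this interval is the limit of $D_n$ for some realizable
sequences with the given constants. If $a=\sum_kb_k$ and $D_n$ converges, the
sequences become realizable after finitely many terms are changed.
\end{enumerate}
\end{cor}

\begin{proof}
Take $N(t)=t^{-p}$ and $B^{(0)}=-A$. The nonzero Weyl constants are
$a_0^-=a^p$ and $a_k^+=b_k^p$ for $k\ge1$. By the remark at the beginning of
this section, the face $K_\Sigma$ is given by the condition in (1) when
$p\ne1$. When $p=1$ it is given by $a=\sum_kb_k$ and $-E(b)\le\tau\le0$. Part
(1) now follows from Theorems \ref{thm:constants} and \ref{thm:tails}.

If a decreasing sequence $\gamma_i\sim b/i$ has counting function $\ell$, then
\[
\sum_{i\le n}\gamma_i=\int_0^\infty\min\{n,\ell(u)\}\,du
=b-b\log b+\int_{1/n}^\infty\ell(u)\,du+o(1).
\]
When $a=\sum_kb_k$, it follows that $D_n=T(1/n)+E(b)+o(1)$. Theorem
\ref{thm:constants} gives the first two assertions of (2). For the last one,
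increase $\alpha_1$ or $\beta_1^{(1)}$ so that the limit of $D_n$ falls in
the open interval $(0,E(b))$, and apply Theorem \ref{thm:tails}.
\end{proof}

It is observed in \cite[Section 6]{BLT} that $\alpha_n=1/n$ and
$\beta_n=1/(2n)$ are realizable with either $\gamma_n=1/(2n)$ or
$\gamma_n=1/(2n-1)$ as the third sequence. The corresponding limits of $D_n$
are $0$ and
\[
\sum_{n=1}^\infty\Bigl(\frac1{2n-1}-\frac1{2n}\Bigr)=\log2
=E(\tfrac12,\tfrac12).
\]
These two examples are therefore the extreme ones.

We conclude with two examples which show the role of our hypotheses. First,
nondegeneracy cannot be omitted from Theorem \ref{thm:tails}. Take $p=2$,
$\beta_n^{(1)}=\beta_n^{(2)}=n^{-1/2}$, and $\alpha_n=2n^{-1/2}+n^{-1}$. The
Weyl constants belong to $K$. However $D_n\to-\infty$, so Ky Fan's inequality
$D_n\ge0$ fails no matter how finitely many terms are changed.

Second, regular variation cannot be replaced by two-sided power bounds. Let
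$P$ and $Q$ be projections of rank one on $\mathbb C^2$ such that $P+Q$ has
eigenvalues $3/2$ and $1/2$. Let $B$ and $C$ be the direct sums of $10^{-j}P$
and $10^{-j}Q$, $j\ge1$, each repeated $\lceil10^{jp}\rceil$ times. The
counting functions of $B$, $C$ and $B+C$ are all comparable to $t^{-p}$.
Suppose that commuting positive operators, and their sum, had eigenvalues
termwise asymptotic to these. An eigenvalue $(3/2+o(1))10^{-j}$ of the sum
would then be a sum of two numbers, each of them zero or of the form
$(1+o(1))10^{-i}$ with $i\ge j$. This is impossible for large $j$. Thus for
such sequences Horn's problem is not commutative, even asymptotically.

\end{document}
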